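\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Khovanov homology, quasi-trees and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jones polynomial of a knot is a specialization of the Bollob\'as--Riordan--Tutte polynomial of its all-$A$ ribbon graph, and so depends only on the quasi-trees of that graph. The same statement for Khovanov homology amounts to invariance under mutation. It is known over $\F_2$, and for reduced homology over any field.

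We show that the quasi-trees determine reduced and unreduced Khovanov homology with $\Z/4$ coefficients. We also show that, over every field, positive mutation preserves the whole Bar-Natan complex, and hence unreduced Khovanov homology. The same holds for every mutation of a sum of rational tangles.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-tree of a ribbon graph is a spanning subgraph with exactly one face. In the all-$A$ ribbon graph of a knot projection, the quasi-trees correspond to the Kauffman states that consist of a single circle. Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite[Theorem 5.4]{DFKLS} obtained the Kauffman bracket as a specialization of the Bollob\'as--Riordan--Tutte polynomial of this graph. That polynomial can be computed from the set of quasi-trees, that is, from the delta-matroid of the graph \cite{CMNR}. In this paper we ask how much of Khovanov homology the same set determines.

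By work of Champanerkar and Kofman \cite{CK}, this is the question of invariance under Conway mutation; see also Moffatt and Oh \cite{MO}. Bar-Natan \cite{BNmut} proposed a strategy for it in 2005. Wehrli \cite{W} and Bloom \cite{Bl} proved invariance over $\F_2$, and Bloom also treated odd Khovanov homology. Jaeger \cite{J} proved that positive mutation of knots preserves reduced $\mathfrak{sl}(n)$ homology for odd $n$. The strongest result for ordinary Khovanov homology is due to Kotelskiy, Watson and Zibrowius \cite{KWZ26}: \emph{reduced} homology over a \emph{field} is a mutation invariant of knots. To our knowledge, there is no earlier invariance theorem for unreduced homology in characteristic other than two, or for a coefficient ring that is not a field.

We prove one theorem of each kind (Theorem \ref{thm:main}). First, the quasi-trees determine the integral Bar-Natan complex modulo the square of the ideal $(2,H)$. In particular they determine Khovanov homology over $\Z/4$, and the number of $\Z/2$ summands in each bidegree of integral Khovanov homology. Second, over any field, positive mutation preserves the homotopy type of the Bar-Natan complex. In particular it preserves unreduced rational Khovanov homology.

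One would like to have invariance over $\Z$ under all mutations, and we do not prove this. Over a field, we reduce the remaining case to the existence of curves of a very restricted shape, and we exclude these curves when one of the two tangles is a sum of rational tangles.

We rely on the immersed curve invariants of \cite{KWZ19} and on the structure theorems of \cite{KWZ22,KWZ26}. Mutation changes these curves only by signs in their local systems. In the reduced theory all curves are straight and classified, whereas the curves of the Bar-Natan theory can bend and are not classified. Our approach is therefore different from that of \cite{KWZ26}, where a symmetry of a single tangle is established. We use both tangles at once. A sign can matter only on a curve that is seen from both sides of the Conway sphere, and the two tangles impose different conditions on such a curve.

Section \ref{sec:qt} passes from quasi-trees to mutation. Section \ref{sec:curves} states the results on tangles that we use. Sections \ref{sec:count} and \ref{sec:conn} contain lemmas on intersection numbers and on connectivity. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:mont} applies it to Montesinos knots.

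\section{Quasi-trees and mutation}\label{sec:qt}

A \emph{mutation} cuts a four-ended tangle out of a knot and replaces it after one of the three half-turns that permute its ends.

\begin{df}
A mutation of an oriented knot is \emph{positive} if the half-turn takes incoming ends to incoming ends. Two ribbon graphs \emph{have the same quasi-trees} if some bijection between their edge sets induces a bijection between their quasi-trees.
\end{df}

Exactly one of the three half-turns is positive. The next lemma is essentially contained in \cite{CK,MO}.

\begin{lem}\label{lem:qt}
If the all-$A$ ribbon graphs of two knot projections have the same quasi-trees, then the knots are related by a sequence of mutations.
\end{lem}

\begin{proof}
Let $G$ be a checkerboard graph of the first projection, and let $N$ be the set of crossings at which the $A$-splicing joins the shaded regions. Thus $N$ records the signs of the edges. The quasi-trees are the sets $F\triangle N$, where $F$ is a spanning tree of $G$. Define $G'$ and $N'$ in the same way, and put $X=N\triangle N'$.

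The spanning trees of $G'$ are then the sets $F\triangle X$. These all have the same size, so $|F\cap X|$ is constant, and $X$ is a union of blocks of $G$. The blocks correspond to connected summands of the projection. After changing the shading on the summands in $X$, corresponding summands have isomorphic signed graphic matroids. By \cite{CK} they are mutants. Finally, reversing a connected summand is a mutation.
\end{proof}

We write $C(K)$ for the reduced Bar-Natan complex of a knot $K$. It is a bigraded complex of finitely generated free $\Z[H]$-modules, and its homotopy type is an invariant of $K$. For a commutative ring $R$, put $C(K;R)=C(K)\otimes R$. Setting $H=0$ gives the reduced Khovanov complex over $R$. The unreduced complex is, up to a fixed shift,
\begin{equation}\label{eq:unred}
C(K;R)\otimes_{R[H]}R[x]/(x^2),\qquad H\mapsto 2x;
\end{equation}
see \cite{N,KWZ19}.

\section{From a tangle to a multicurve}\label{sec:curves}

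\subsection{The complex of a tangle}
Our tangles have no closed components. Their ends are named $*$ (top left), $u$ (top right), $v$ (bottom left) and $w$ (bottom right). For $p\in\{u,v,w\}$, a tangle has \emph{type} $p$ if one of its strands joins $*$ to $p$. Let $\rho_p$ be the half-turn that exchanges $*$ and $p$.

Let $\B$ be the path algebra over $\Z$ of the quiver with vertices $\bullet,\circ$, loops $D_\bullet,D_\circ$, and arrows $S_\bullet\colon\bullet\to\circ$ and $S_\circ\colon\circ\to\bullet$, modulo $DS=SD=0$. The vertices $\bullet$ and $\circ$ stand for the crossingless tangles of types $u$ and $v$. Each $S$ is a saddle, and each $D$ is a dot on the sheet that avoids $*$. We use the names of the ends also for the central elements
\[
u=-D_\circ,\qquad v=-D_\bullet,\qquad w=S_\bullet S_\circ+S_\circ S_\bullet .
\]
They satisfy $uv=uw=vw=0$. Put $H=u+v+w$; this element is called $G$ in \cite{KWZ26}. Let $\deg_u$, $\deg_v$, $\deg_w$ count the letters $D_\circ$, $D_\bullet$, $S_\bullet$ in a path. Let $\sigma_p$ be the automorphism that multiplies each path by $(-1)^{\deg_p}$. It negates $p$ and fixes the other two central elements.

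Bar-Natan's complex \cite{BN} of a tangle $T$ is a bigraded complex $M(T)$ over $\B$ \cite[Theorem 1.1]{KWZ19}. We write $\Mor$ for the morphism complex and $\Hom$ for its homology. A central element acts on $\Mor$ in the same way through either argument. We write $\Cone_j M$ for the mapping cone of $H^j\cdot\id_M$, and $\Cone M=\Cone_1M$. Note that $H$ is null-homotopic on $\Cone M$.

\begin{thm}[{\cite[\S4 and Theorem 9.8]{KWZ19}}]\label{thm:glue}
Let $K$ be obtained by gluing $T$ to the mirror image of $T'$ along ends of the same name.
\begin{enumerate}
\item[(a)] $C(K)\simeq\Mor(M(T'),M(T))$ over $\Z[H]$, up to a grading shift determined by the numbers of positive and negative crossings.
\item[(b)] $M(\rho_pT)\simeq\sigma_pM(T)$.
\end{enumerate}
\end{thm}

In \cite{KWZ19} the half-turn $\rho_w$ acts by $\sigma_u\sigma_v$. This agrees with (b), because $\sigma_u\sigma_v\sigma_w$ is undone by rescaling generators by signs that depend on their quantum grading and vertex. Mutation of a knot preserves the signs of the crossings, so we suppress the shift in (a). The union is a knot exactly when $T$ and $T'$ have different types. In that case $\rho_p$ is positive exactly when $p$ is the type of neither tangle.

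\begin{lem}\label{lem:dot}
If $T$ has type $p$, then $p\cdot\id$ is null-homotopic on $M(T)$. The same then holds on $\Cone_jM(T)$ and on every direct summand of either complex.
\end{lem}

\begin{proof}
This is the usual dot-sliding argument. Let $X_q$ be the dot at a point $q$ of the diagram. If $q$ and $q'$ lie opposite each other at a crossing, the reversed saddle $\eta$ at that crossing satisfies
\begin{equation}\label{eq:slide}
d\eta+\eta d=X_q+X_{q'}+H .
\end{equation}
At the ends we have $X_*=0$, $X_u=-u$, $X_v=-v$ and $X_w=w-H$. The strand from $*$ to $p$ passes an odd number of crossings if $p=w$, and an even number otherwise. Take the alternating sum of \eqref{eq:slide} along it.
\end{proof}

\subsection{Curves}
Fix a field $k$. Let $\Sigma$ be the boundary sphere of the tangle, punctured at the four ends. It is the quotient of $\mathbb R^2\smallsetminus\Z^2$ by the half-turns about lattice points. A \emph{slope} is a primitive vector $s\in\Z^2$, taken up to sign. The lattice lines of slope $s$ project to two disjoint arcs. One of them, $b_s$, joins $*$ to a puncture $p$. The other, $a_s$, joins the remaining two punctures. We say that $s$ has \emph{type} $p$. The slopes of each type are dense.

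\begin{thm}[{\cite[Theorem 1.5 and \S5]{KWZ19}, \cite{KWZ26}}]\label{thm:curves}
Work over $k$.
\begin{enumerate}
\item[(a)] Up to homotopy, a bigraded complex over $\B$ is uniquely a sum of indecomposable complexes, its \emph{components}. Each is given by a graded curve $\gamma$ in $\Sigma$. This is either an arc with no end at $*$, or a primitive closed curve with a local system $Z\in GL_r(k)$.
\item[(b)] Suppose that $\gamma,\gamma'$ are not homotopic and that one of them is closed. Then the $\Hom$ between them has dimension $rr'\,i(\gamma,\gamma')$, where $r,r'$ are the ranks of the local systems and $i$ is the geometric intersection number. Its bigraded dimension depends on the local systems only through their ranks.
\item[(c)] Twisting the ends $u,v,w$ of $T$ by a braid changes the underlying curves of $M(T)$ and of $\Cone M(T)$ by the corresponding mapping class.
\end{enumerate}
\end{thm}

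In (a), the generators of the complex are the crossings of $\gamma$ with two fixed loops based at $*$, one around $u$ and one around $v$. Consecutive generators are joined by a power of $D_\circ$, $D_\bullet$ or $S$, according to how $\gamma$ winds around $u$, $v$ or $w$ between them. One of these arrows is multiplied by $Z$. Braids act transitively on slopes. By (c), the arc $a_s$ is the complex of a rational tangle with the same type as $s$, and $\Cone a_s$ is a figure-eight curve around $a_s$ with a local system of rank one.

For an oriented closed curve $\gamma$, let $n_p(\gamma)$ be the sum of $\deg_p$ over its arrows, with signs given by their directions. This is the algebraic intersection number of $\gamma$ with any arc from $*$ to $p$. The quantum grading forces
\begin{equation}\label{eq:sum}
n_u+n_v+n_w=0,\quad\text{so that}\quad n_p(\gamma)\equiv i(a_s,\gamma)\pmod 2\ \text{ for $s$ of type $p$.}
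\end{equation}
The automorphism $\sigma_p$ fixes the complex of an arc up to isomorphism, and it multiplies the local system of a closed curve by $(-1)^{n_p}$.

The first relation in \eqref{eq:sum} excludes embedded closed curves, including those around a single puncture. Every other primitive closed curve can be pulled tight against the punctures, as in \cite{HRW,KWZ22}. The result is a cyclic sequence of \emph{segments}, each a copy of some $a_s$ or $b_s$. Consecutive segments are joined by a small circular arc around a puncture, of angle $\theta\ge\pi$ measured in the plane. The curve \emph{bends} at that puncture if $\theta>\pi$. If $\theta=\pi$, the lift goes straight on, and the two segments are copies of the same arc of $\Sigma$.

\begin{thm}[{\cite[Theorems 1.2 and 4.1]{KWZ22} over $\F_2$; \cite{KWZ26} over any field}]\label{thm:geo}
Let $T$ be a tangle.
\begin{enumerate}
\item[(a)] No closed component of $M(T)$ bends at $*$.
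\item[(b)] Every component of $\Cone M(T)$ is a closed curve without bends. For some slope $s$, it is either \emph{rational}, made of copies of $a_s$, or \emph{special}, made of $4n$ copies of $b_s$ for some $n\ge1$.
\end{enumerate}
\end{thm}

\section{Counting intersections}\label{sec:count}

For a closed curve $\gamma$, put
\[
L_\gamma(s)=\sum_e|\det(s,e)|,
\]
where $e$ runs over the slopes of its segments, with multiplicity. For a sum $Y$ of closed curves, let $L_Y$ be the sum of these functions, weighted by the ranks of the local systems. These functions are continuous and homogeneous on $\mathbb R^2$. Their corners lie exactly at the slopes of the segments.

\begin{lem}\label{lem:count}
Let $\gamma$ be a closed curve.
\begin{enumerate}
\item[(a)] If $a_s$ is not a segment of $\gamma$, then $i(a_s,\gamma)\ge\frac12L_\gamma(s)$. Equality holds if $\gamma$ has no bends. If $\gamma$ bends at $p$, there is an open interval of slopes in which the inequality is strict whenever $a_s$ ends at $p$.
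\item[(b)] Let $\delta$ be a closed curve without bends, made of $m$ copies of $\alpha\in\{a_s,b_s\}$. If $\alpha$ is not a segment of $\gamma$, then $i(\delta,\gamma)\le\frac m2L_\gamma(s)$. Equality holds if $\gamma$ has no bends and its slope is not $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The lines that cover $a_s$ alternate with those that cover $b_s$, and a segment of slope $e$ crosses $|\det(s,e)|$ of the strips between them. Suppose that $\alpha\in\{a_s,b_s\}$ is not a segment of $\gamma$. Let $x$ count the interior crossings of segments of $\gamma$ with $\alpha$, and let $y$ count the circular arcs of $\gamma$ around the ends of $\alpha$. Then $\frac12L_\gamma(s)=x+y$.

(a) A circular arc around an end of $a_s$ meets $a_s$ at least once, and exactly once if $\theta=\pi$. If $\theta>\pi$, it meets $a_s$ at least twice for an open interval of directions $s$. There are no bigons, because the lifts of $a_s$ and of the tight curve are geodesics without a common segment in the CAT(0) completion of the universal cover. So this position is minimal.

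(b) Draw $\delta$ close to $\alpha$. It has $m$ strands along $\alpha$ and goes $m/2$ times around each end. Draw the circular arcs of $\gamma$ much smaller than those of $\delta$. Each interior crossing contributes $m$ points. Each circular arc counted by $y$ contributes $m/2$ points on the way in and $m/2$ on the way out. This gives the bound. If $\gamma$ has no bends and a different slope, any two lifts to the plane cross once, so the position is minimal.
\end{proof}

By (a), a special curve meets every $a_s$ an even number of times. By \eqref{eq:sum}, \emph{all three numbers $n_p$ of a special curve are even}. A special curve of slope $s$ is disjoint from $a_s$. A rational curve of slope $s$ cannot be made disjoint from $a_s$, since it would then be homotopic to the embedded curve that surrounds $a_s$. Hence we have:

\begin{cor}\label{cor:excess}
If $Y$ is a sum of rational and special curves, then $\dim\Hom(a_s,Y)\ge\frac12L_Y(s)$. The inequality is strict if and only if $Y$ has a rational component of slope $s$.
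\end{cor}

\section{Connectivity}\label{sec:conn}

For rational components of odd length, the following lemma is proved in \cite{KWZ26}. We need it for all lengths. The conjugation in the proof is a form of the basepoint-moving arguments of \cite{HN,BS,BLS}.

\begin{lem}\label{lem:rational}
If $T$ has type $p$, then the slope of every rational component of $\Cone M(T)$ has type $p$.
\end{lem}

\begin{proof}
Suppose that $\delta$ is a rational component whose slope $s$ has another type. After twisting, we may assume that $a_s$ is the complex $\bullet$, so that $T$ does not have type $u$. Joining $*$ to $u$ and $v$ to $w$ then closes $T$ to a knot $J$.

Let $R=k[v,w]/(vw)$ be the endomorphism ring of $\bullet$. All generators of $\delta$ lie at the vertex $\bullet$. So $\Mor(\bullet,\delta)$ is a bounded complex of free $R$-modules, and its homology is nonzero by Corollary \ref{cor:excess}. Up to homotopy it is a summand of $\Mor(\bullet,\Cone M(T))$. The latter is quasi-isomorphic over $R$ to the reduced Khovanov complex $\bar C$ of $J$. Here $R$ acts through $\Lambda=R/H=k[X]/(X^2)$, and $X=X_q$ is the dot at a point $q$ of the lower closing arc.

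We claim that $\bar C$ is a sum of shifts of $k$ in the derived category of $\Lambda$, and hence in that of $R$. Granting this, the Krull--Schmidt theorem shows that $\Mor(\bullet,\delta)$ is a nonempty sum of shifts of $k$. This is impossible, since $k$ has infinite projective dimension over $R$.

An indecomposable object of the bounded derived category of $\Lambda$ is either a shift of $k$ or a finite complex of free modules. The functor $\operatorname{Ext}_\Lambda(k,-)$ takes the first kind to a free module over $k[t]=\operatorname{Ext}_\Lambda(k,k)$, and the second kind to a nonzero torsion module. So it suffices to show that
\[
\operatorname{Ext}_\Lambda(k,\bar C)=H_*\bigl(\bar C[t],\,d+t\epsilon X_q\bigr)
\]
is free, where $\epsilon$ is the sign given by the parity of the homological degree.

Take $q,q',\eta$ as in \eqref{eq:slide}, now with $H=0$. We have $\eta^2=0$, the map $\eta$ commutes with dots, and $\eta X_q=\eta X_{q'}$. Thus $g=1+t\eta\epsilon$ is invertible, and
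\begin{multline*}
g\,(d+t\epsilon X_q)-(d-t\epsilon X_{q'})\,g\\
=t\epsilon\,(X_q+X_{q'}-d\eta-\eta d)+t^2\eta\,(X_q-X_{q'})=0 .
\end{multline*}
So, up to replacing $t$ by $-t$, we may move $q$ along $J$ until it reaches $*$. There the dot is zero, and the homology is the free module $H_*(\bar C)[t]$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Suppose that $T$ and the slope $s$ have the same type. If a closed component of $M(T)$ is disjoint from $a_s$, then its underlying curve is special.
\end{lem}

\begin{proof}
After twisting, we may assume that $a_s$ is the complex $\circ$, which joins $u$ to $w$, and that $T$ has type $v$. Let $\Gamma$ be the component. A curve that avoids this arc can only circle around it, always in one direction, between visits to the puncture $v$. So $\Gamma$ consists of chains
\[
\bullet\xrightarrow{S}\circ\xrightarrow{u}\circ\xrightarrow{w}\circ\xrightarrow{u}\cdots\xrightarrow{u}\circ\xrightarrow{S}\bullet ,
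\]
joined at their ends by powers of $v$. We put the local system on one of the joining arrows.

Define $h$ by reversing every arrow in every chain. Label the reverse of an arrow $S$ by $S$, and the reverse of an arrow $u$ or $w$ by the identity. Since $vS=Sv=0$, we get $dh+hd=(u+w)\id$. By Lemma \ref{lem:dot}, $v\cdot\id$ is null-homotopic as well. So $H$ is null-homotopic on $\Gamma$, and a shift of $\Gamma$ is a summand of $\Cone\Gamma$, hence of $\Cone M(T)$. By Theorem \ref{thm:geo} it is rational or special. Since it is disjoint from $a_s$, it has slope $s$ and is special.
\end{proof}

\section{The Bar-Natan complex and the quasi-trees}\label{sec:main}

\begin{thm}\label{thm:main}
Let $K$ and $K'$ be knots related by a sequence of mutations. By Lemma \ref{lem:qt}, this holds whenever they have projections whose all-$A$ ribbon graphs have the same quasi-trees.
\begin{enumerate}
\item[(a)] Let $\m=(2,H)\subset\Z[H]$. Then $C(K)/\m^2$ and $C(K')/\m^2$ are homotopy equivalent bigraded complexes over $\Z[H]/\m^2$. In particular, $K$ and $K'$ have the same reduced and the same unreduced Khovanov homology over $\Z/4$.
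\item[(b)] If the mutations are positive, then $C(K;k)\simeq C(K';k)$ as bigraded complexes over $k[H]$, for every field $k$. In particular, $K$ and $K'$ have the same unreduced Khovanov homology over $k$.
\end{enumerate}
\end{thm}

The main step is the following proposition, which holds over any field $k$. Its proof is symmetric in the letters $u,v,w$, so they may be permuted in the statement.

\begin{prop}\label{prop:key}
Let $T$ have type $u$ and let $T'$ have type $v$. Let $\Gamma$ and $\Gamma'$ be components of $M(T)$ and $M(T')$, with underlying curves $\gamma$ and $\gamma'$. Suppose that, for some $p$, the bigraded $k[H]$-modules
\[
\Hom(\Gamma',\Gamma)\qquad\text{and}\qquad\Hom(\Gamma',\sigma_p\Gamma)
\]
are not isomorphic. Then $\gamma$ and $\gamma'$ are closed, and all of their segments join $w$ to $*$. For each of the two curves, $n_u=n_v$ is odd and $n_w=-2n_u$. Moreover $p\ne w$.
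\end{prop}

\begin{proof}
We proceed in five steps.

\smallskip
\noindent{\bf Step 1: Each curve is seen by both tangles.}
By Lemma \ref{lem:dot}, $u$ and $v$ act as zero on both modules. So $H$ acts as $w$, and $\sigma_p(H)$ acts as $\pm H$. A graded $k[H]$-module is isomorphic to its twist by $H\mapsto-H$. Applying $\sigma_p$ to both arguments therefore gives
\[
\Hom(\Gamma',\sigma_p\Gamma)\cong\Hom(\sigma_p\Gamma',\Gamma).
\]
Hence $\sigma_p$ changes both $\Gamma$ and $\Gamma'$. It follows that $\gamma$ and $\gamma'$ are closed, that $n_p(\gamma)$ and $n_p(\gamma')$ are odd, and that both modules are finite dimensional.

Such a module is determined by the bigraded dimensions of the homology of the cones of $H^j$, for $j\ge1$. Indeed, a large $j$ gives the bigraded dimension of the module. The long exact sequence then gives the rank of each $H^j$ in each bidegree, by induction on the homological degree. So for some $j$ the spaces
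\[
\Hom(\Gamma',\Cone_j\Gamma)\qquad\text{and}\qquad\Hom(\Gamma',\sigma_p\Cone_j\Gamma)
\]
have different bigraded dimensions. Since $\sigma_p$ changes only local systems, Theorem \ref{thm:curves}(b) shows that $\gamma'$ underlies a component $\Gamma''$ of $\Cone_j\Gamma$. In the same way, $\gamma$ underlies a component of $\Cone_{j'}\Gamma'$ for some $j'$.

The situation is now symmetric in $\gamma$ and $\gamma'$, so we prove the conclusion for $\gamma'$. Let $r$ be the rank of the local system of $\Gamma'$, and put $Y=\Cone\Gamma'$.

\smallskip
\noindent{\bf Step 2: The local system plays no role in $\Hom(a_s,\gamma')$.}
Let $\Gamma_z$ be the complex of $\gamma'$ over $k[z^{\pm1}]$, with the local system replaced by the variable $z$. Give $z$ the degree $\pm n_p(\gamma')\neq0$ for which $\Gamma_z$ can be graded by $\deg_p$. The complex of the arc $a_s$ can be graded by $\deg_p$ too.

Every graded $k[z^{\pm1}]$-module is free, and every homogeneous map between such modules has a split kernel and a split image. Put $V=\Hom(a_s,\Gamma_z)$. For any local system $Z$ of rank $r_Z$, we then have
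\[
\Hom\bigl(a_s,(\gamma',Z)\bigr)=V\otimes_{k[z^{\pm1}]}k^{r_Z},
\]
with $z$ acting by $Z$. The elements $u,v,w$ act homogeneously on $V$. So the rank of each of them on this space is $r_Z$ times its rank on $V$.

By Lemma \ref{lem:dot}, $u$ is null-homotopic on $\Gamma''$ and $v$ is null-homotopic on $\Gamma'$. Hence both act as zero on $V$, and $H$ acts as $w$. In particular
\begin{equation}\label{eq:indep}
\frac1{r_Z}\dim\Hom\bigl(a_s,\Cone(\gamma',Z)\bigr)\quad\text{does not depend on $Z$.}
\end{equation}

\smallskip
\noindent{\bf Step 3: All components of $Y$ are special.}
The complex $Y$ is a summand of $\Cone M(T')$. So its components are rational or special, and the rational ones have slopes of type $v$ by Lemma \ref{lem:rational}.

The complex $Y''=\Cone\Gamma''$ is a summand of $\Cone\Cone_jM(T)$. This is a sum of two shifted copies of $\Cone M(T)$, because $H^j$ is null-homotopic on $\Cone M(T)$. So the components of $Y''$ are rational or special, and the rational ones have slopes of type $u$.

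By \eqref{eq:indep}, the functions $s\mapsto\dim\Hom(a_s,Y)$ and $s\mapsto\dim\Hom(a_s,Y'')$ are proportional. By Corollary \ref{cor:excess}, each function agrees with a continuous homogeneous function except precisely at the slopes of the rational components. So $Y$ and $Y''$ have the same set of rational slopes. Since the types $u$ and $v$ differ, this set is empty.

\smallskip
\noindent{\bf Step 4: The curve $\gamma'$ bends only at $w$, and $L_Y=2rL_{\gamma'}$.}
Let $s$ have type $w$, and suppose that $s$ is not the slope of a segment of $\gamma'$. By Lemma \ref{lem:dot}, $w$ is null-homotopic on $a_s$. Together with Step 2, this shows that $H$ acts as zero on $\Hom(a_s,\Gamma')$. Moving the cone to the first argument, we obtain
\[
2r\,i(a_s,\gamma')=\dim\Hom(a_s,Y)=r\,i(\Cone a_s,\gamma')\le rL_{\gamma'}(s).
\]
The inequality is Lemma \ref{lem:count}(b) with $m=2$. Lemma \ref{lem:count}(a) gives the opposite inequality, so equality holds for all these slopes.

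These slopes are dense, and their arcs $a_s$ end at $u$ and $v$. By Lemma \ref{lem:count}(a), $\gamma'$ bends at neither $u$ nor $v$. By Theorem \ref{thm:geo}(a), it does not bend at $*$. Finally, $\dim\Hom(a_s,Y)=\frac12L_Y(s)$ by Step 3 and Corollary \ref{cor:excess}. So $L_Y=2rL_{\gamma'}$ by continuity. In particular $Y\ne0$, and the slopes of its components are exactly the slopes of the segments of $\gamma'$.

\smallskip
\noindent{\bf Step 5: The segments of $\gamma'$.}
Let $\delta$ be a component of $Y$. Say that it is made of $m$ copies of $b_s$ and has a local system of rank $\ell$. We claim that $b_s$ is a segment of $\gamma'$.

Since $H$ is null-homotopic on $\delta$, we have $\dim\Hom(\delta,Y)=2\dim\Hom(\delta,\Gamma')$. The left side counts the identity of $\delta$ as well as the intersections with the components of other slopes. By Lemma \ref{lem:count}(b) and Step 4,
\[
\dim\Hom(\delta,Y)\ge1+\tfrac12\ell mL_Y(s)=1+\ell mrL_{\gamma'}(s).
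\]
If $b_s$ were not a segment of $\gamma'$, the same lemma would give
\[
2\dim\Hom(\delta,\Gamma')=2\ell r\,i(\delta,\gamma')\le\ell mrL_{\gamma'}(s).
\]
This contradiction proves the claim.

Suppose that $s$ has type $u$ or $v$. Then $\gamma'$ bends at neither end of $b_s$. So it consists entirely of copies of $b_s$, and it is disjoint from $a_s$.

If $s$ has type $v$, then $\gamma'$ is special by Lemma \ref{lem:disjoint}, although $n_p(\gamma')$ is odd. If $s$ has type $u$, we use that $\Hom(a_s,\Gamma')=0$, and hence $\Hom(a_s,\Cone_{j'}\Gamma')=0$. By Step 1, $\gamma$ is then disjoint from $a_s$. So $\gamma$ is special by Lemma \ref{lem:disjoint}, although $n_p(\gamma)$ is odd. Both cases are impossible.

Thus every segment of $\gamma'$ has a slope $s$ of type $w$. If some segment were $a_s$, which joins $u$ to $v$, then $\gamma'$ would consist entirely of copies of $a_s$, contrary to the claim. So all segments join $w$ to $*$.

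Since $\gamma'$ does not bend at $*$, its segments come in pairs that run out and back along the same arc. Its algebraic intersection number with an arc from $u$ to $v$ is therefore zero. This says that $n_u=n_v$, and \eqref{eq:sum} gives $n_w=-2n_u$. As $n_p$ is odd, we conclude that $p\ne w$ and that $n_u$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat one mutation. Write $K$ as in Theorem \ref{thm:glue}, and put $M=M(T)$ and $M'=M(T')$.

\smallskip
\noindent{\bf Part (b).}
Up to permuting the letters, $T$ has type $u$, $T'$ has type $v$, and the positive mutation is $\rho_w$. Apply Proposition \ref{prop:key} to each pair of components. It gives an isomorphism $\Hom(M',M)\cong\Hom(M',\sigma_wM)$ of bigraded $k[H]$-modules. A bounded complex of finitely generated free graded $k[H]$-modules is determined up to homotopy by its homology. So $C(K;k)\simeq C(K';k)$, and \eqref{eq:unred} gives the statement about unreduced homology.

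\smallskip
\noindent{\bf Part (a).}
Applying a half-turn to one tangle gives the same knot as applying it to the other, and each half-turn is the product of the other two. So it suffices to treat $\rho_p$, where $p$ is the type of $T$.

Let $E$ be the derivation of $\B$ that multiplies each path by its degree $\deg_p$, and let $d$ be the differential of $M$. Since $(-1)^n\equiv1-2n\pmod 4$, we have
\[
\sigma_p(d)\equiv d-2E(d)\pmod 4 .
\]
Put $C=\Mor(M',M)$, with differential $\partial$, and let $\phi\colon C\to C$ be composition with $E(d)$. Modulo $4$, the mutation replaces $\partial$ by $\partial-2\phi$. Suppose that $\phi\equiv\partial N-N\partial\pmod\m$ for some $\Z[H]$-linear map $N$ of bidegree zero. Then conjugation by $1+2N$ takes $\partial$ to $\partial-2\phi$ modulo $\m^2$, as required. Since $C/\m C$ is a complex over $\F_2$, it is enough to show that $\phi$ vanishes on its homology.

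Work over $\F_2$, and let $Y=\Cone M$. Its differential is $d_Y=d+H\iota$, where $\iota$ is the identity map from one copy of $M$ to the other. The quasi-isomorphism $\Mor(M',Y)\to C/\m C$ identifies $\phi$ with composition with
\[
E(d)=E(d_Y)+p\,\iota .
\]
We show that both terms on the right are null-homotopic on $Y$. By Lemma \ref{lem:dot} there is an $h$ with $dh+hd=p$, and then $h\iota$ is a null-homotopy of $p\,\iota$.

For the first term, let $f\colon Y\to Y_1$ be a homotopy equivalence. Applying $E$ to $fd_Y=d_{Y_1}f$ shows that $fE(d_Y)\simeq E(d_{Y_1})f$. So we may replace $Y$ by the sum of its components. On a closed curve, we can assign degrees to the generators so that all arrows but one have degree zero for $\deg_p$. This assignment is a homotopy from $E(d_Y)$ to $\pm n_p$ times the remaining arrow. It remains to see that $n_p$ is even on every component of $Y$. This was shown in Section \ref{sec:count} for special curves. A rational component has a slope $s$ of type $p$ by Lemma \ref{lem:rational}. It is disjoint from $b_s$, so $n_p=0$.

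Finally, the maps $\Z[H]\to\Z/4$, $H\mapsto0$, and $\Z[H]\to(\Z/4)[x]/(x^2)$, $H\mapsto2x$, both kill $\m^2$. This gives the statements about homology over $\Z/4$.
\end{proof}

\begin{cor}
The quasi-trees of the all-$A$ ribbon graph of a knot projection determine the number of $\Z/2$ summands in each bidegree of integral Khovanov homology, reduced or unreduced.
\end{cor}

\begin{proof}
Fix the quantum degree, and let $t_i$ be this number in homological degree $i$. The homology over $\Z/4$ in degree $i$ has $t_i+t_{i+1}$ summands $\Z/2$. These sums determine the $t_i$.
\end{proof}

\section{Montesinos knots}\label{sec:mont}

Proposition \ref{prop:key} also gives information about the two mutations that are not positive.

\begin{cor}\label{cor:mont}
Suppose that $T$ is a horizontal sum of rational tangles. Then all three mutations of $T$ in a knot $K$ preserve the homotopy type of $C(K;k)$, for every field $k$. In particular, the Bar-Natan complex and the Khovanov homology of a Montesinos knot over $k$ do not depend on the order of its rational tangles.
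\end{cor}

\begin{proof}
We may assume that $k$ is algebraically closed. We first check that horizontal composition of cobordisms respects $\deg_v$. Let $I\subset\B$ be the ideal of morphisms that factor through $\circ$. It is spanned by the paths other than $\id_\bullet$ and the powers of $v$, and it lies in degree zero. The sum of $\circ$ with a crossingless tangle deloops to copies of $\circ$. So composing an element of $I$ horizontally with any morphism gives a matrix with entries in $I$.

On $\bullet$, the element $v=H-w$ is a handle on the upper sheet minus a tube between the two sheets. So $v^a$ and $v^b$ compose to $v^{a+b}$. The horizontal composite of $v$ with $\id_\circ$ is zero, because the two sheets become one. Hence $v$ composes to zero with all of $I$. This completes the check.

The complex of a rational tangle is an arc, so it can be graded by $\deg_v$. It follows that $M(T)$ can be graded by $\deg_v$. Therefore $M(T)$ is unchanged up to isomorphism by the automorphisms $v\mapsto\lambda v$, for $\lambda\in k^\times$. These multiply the local system of a closed component by $\lambda^{n_v}$. There are finitely many components, so each closed one has $n_v=0$. On the other hand, all three numbers $n_u,n_v,n_w$ are nonzero for the curve $\gamma$ in Proposition \ref{prop:key}, whatever the types of the tangles. So the hypothesis of that proposition never holds, and the first statement follows.

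Rational tangles are invariant under the half-turns. So two adjacent tangles of a Montesinos knot can be exchanged by a mutation of their sum.
\end{proof}

\begin{remark}
We have not proved that the quasi-trees determine $C(K;k)$ for all knots. By Proposition \ref{prop:key}, a counterexample requires tangles of types $u$ and $v$ that both have a closed component with $n_u$ odd and with all segments joining $w$ to $*$. We do not know whether the complex of a tangle can have such a component. If it cannot, Theorem \ref{thm:main}(b) holds for all mutations. Invariance over $\Z$ remains open even for positive mutation, since the classification by curves is available only over a field.
\end{remark}

\end{document}
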